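# A short proof of global existence for the Keller–Segel system on weighted networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camilli and Corrias obtained global solutions of the parabolic–parabolic and parabolic–elliptic Keller–Segel systems on finite weighted networks. We give one short, self-contained proof for both systems. It uses no formula for the heat kernel, no chain of energy estimates and no parabolic regularity theory. It gives classical solutions for data of either sign, with a bound that is independent of time and of both parameters.

## 1. The theorem

Let $\Gamma$ be a finite connected graph without loops. Each edge $e$ is an interval $[0,\ell_e]$ with a weight $\kappa_e>0$, and
$$\int f=\sum_e\kappa_e\int_0^{\ell_e}f_e\,dx .$$
We write $\|\cdot\|_p$ for the norm of $L^p(\Gamma)$. Derivatives are taken edge by edge. Functions in $H^1$ and $W^{1,\infty}$ are required to be continuous on $\Gamma$. The letter $C$ denotes constants that depend only on the weighted network.

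Let $D$ be the space of $f\in H^1$ that are $H^2$ on each edge and satisfy the Kirchhoff condition
$$\sum_{e\ni v}\kappa_e\,\partial_nf_e(v)=0\qquad\text{at every vertex }v .$$
The Keller–Segel system is
$$u_t=u_{xx}-(uc_x)_x,\qquad \varepsilon c_t=c_{xx}+u-\alpha c,\qquad u(t),\,c(t)\in D. \tag{1}$$

The vertex terms cancel in an integration by parts, so
$$\int hf_xg_x=-\int (hf_x)_x\,g\qquad(f\in D,\ \ g,h\in H^1). \tag{2}$$
The operator $A=-\partial_x^2$ with domain $D$ is the self-adjoint operator of the closed form $\int f_x^2$ on $H^1$. Put $P_t=e^{-tA}$ and $Q_t=\partial_xP_t$, and let $Q_t^\top$ be the transpose of $Q_t$. In terms of the kernel $H$ of $P_t$,
$$Q_t^\top f(y)=\int\partial_xH(t,x,y)f(x)\,dx .$$

An *integral solution* on $[0,T)$ is a locally bounded measurable map $u:[0,T)\to L^2$ satisfying
$$u(t)=P_tu^0+\int_0^tQ_\tau^\top (uc_x)(t-\tau)\,d\tau, \tag{3}$$
where
$$c(t)=e^{-\alpha t/\varepsilon}P_{t/\varepsilon}c^0+\int_0^{t/\varepsilon}e^{-\alpha\tau}P_\tau u(t-\varepsilon\tau)\,d\tau. \tag{4}$$
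**When $\varepsilon=0$ we set $c^0=0$ and $t/\varepsilon=+\infty$.** Then (4) says that $c(t)=(A+\alpha)^{-1}u(t)$. Up to a change of the integration variable, these are the equations of [CC]. Lemma 1 below shows that the integrals converge and that $c(t)\in H^1$.

**Theorem.** *Let $\varepsilon,\alpha\ge0$, not both zero. Let $u^0\in L^\infty$ and $c^0\in W^{1,\infty}$ be real, of any sign. There is an integral solution on $[0,\infty)$, and it is unique on every interval $[0,T)$. It has the following properties.*

**(a)** *The pair $(u,c)$ is continuous from $[0,\infty)$ to $L^2\times H^1$. It is $C^\infty$ on $(0,\infty)\times[0,\ell_e]$ for each edge. It satisfies (1), including the vertex conditions, for every $t>0$.*

**(b)** *The mass $\int u(t)$ is constant. If $u^0,c^0\ge0$, then $u,c\ge0$.*

**(c)** *For all $t\ge 0$,*
$$\|u(t)\|_\infty+\|c_x(t)\|_\infty^2\le K:=C\left(\|u^0\|_\infty+\|c^0_x\|_\infty^2+\|u^0\|_1^3\right). \tag{5}$$
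*Moreover $\|c(t)\|_\infty\le\|c^0\|_\infty+K\min(t/\varepsilon,1/\alpha)$. If $\varepsilon=0$, then also $\|c_{xx}(t)\|_\infty\le2K$.*

This contains all three existence theorems of [CC], numbered 3.2, 3.3 and 4.2 in the arXiv version. In particular, for $\varepsilon>0$ and every $T$,
$$u\in L^\infty(0,T;C^0(\Gamma)),\qquad c\in L^\infty(0,T;W^{1,\infty}(\Gamma)),$$
and for $\varepsilon=0$,
$$u\in L^\infty(0,\infty;C^0(\Gamma)),\qquad c\in L^\infty(0,\infty;C^2(\Gamma)),$$
where $C^2$ is understood edge by edge.

## 2. Earlier proofs and what is new

On an interval, global existence is due to Osaki and Yagi [OY]; see also Hillen and Potapov [HP]. We know of three treatments on networks.

* **Camilli and Corrias [CC]** expand the heat kernel as a sum over paths, following Roth [R], and estimate this sum and its derivative. They treat $\varepsilon=0$ separately, by elliptic estimates and Alikakos iteration.
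* **Egger and Schöbel-Kröhn [ES]** avoid the kernel. They use Galerkin approximation, a fixed point argument and a five-step chain of energy estimates. For $\varepsilon>0$ and nonnegative data they obtain weak solutions whose $L^2\times H^1$ norm grows at most polynomially. Their higher regularity result assumes smoother, compatible data.
* **Shemtaga, Shen and Sukhtaiev [SSS]** obtain global bounded classical solutions in both regimes, for nonnegative data, unit weights and $\alpha=1$. They use $L^p$–$L^q$ estimates derived from the path sum, fractional power spaces and non-autonomous evolution operators.

The last two papers also cover more general coefficients or nonlinearities, which we do not consider.

Our contribution is a simpler proof. It rests on three points.

1. **One smoothing estimate suffices.** Lemma 1 follows from the fact that eigenfunctions are sinusoids on each edge. Applied once to each equation, it closes the a priori bound directly in the norms of the theorem, for $\varepsilon>0$ and $\varepsilon=0$ together.
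2. **The contraction argument also gives regularity.** We run it in $L^2$ at complex times, which needs no extra estimate. The solution is then smooth in time, and spatial regularity and the vertex conditions are read off from the equations.
3. **A linear barrier handles the Lipschitz datum $c^0$.** This removes the remaining need for the kernel (Lemma 2).

We assume only the spectral theorem, the min–max principle, basic facts on Sobolev spaces of an interval, and the contraction principle. As a by-product, (5) holds for signed data and is independent of $t$, $\varepsilon$ and $\alpha$. The main theorems of the three papers do not give such a bound.

Several ingredients are classical. The use of the mass to control one-dimensional chemotaxis comes from [OY, HP]. Closing a Duhamel estimate with a sublinear power of a supremum is standard in chemotaxis [BBTW]. Complex time is familiar from the Navier–Stokes equations [FT], and the regularization of $|u|$ in Step 3 is Kato's [K]. The two spectral facts proved in Lemma 1 are well known for metric graphs; see [BK] for background. Pointwise gradient bounds related to Lemma 2(ii) were proved by Baudoin and Kelleher [BaK].

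## 3. Two linear lemmas

The embedding $H^1\subset L^2$ is compact and $\Gamma$ is connected. Hence $L^2$ has a real orthonormal basis $(\phi_k)_{k\ge0}$, with $\phi_0$ constant, such that
$$A\phi_k=\omega_k^2\phi_k,\qquad 0=\omega_0<\omega_1\le\omega_2\le\cdots .$$
Write $\hat f_k=\int f\phi_k$. By the spectral theorem, $H^1$ and $D$ consist of the $f\in L^2$ with $(\omega_k\hat f_k)\in\ell^2$ and $(\omega_k^2\hat f_k)\in\ell^2$ respectively. The norms of these two sequences are $\|f_x\|_2$ and $\|f_{xx}\|_2$.

By (2), the functions $\psi_k=\phi_k'/\omega_k$, $k\ge1$, are also orthonormal. We have $P_tf=\sum_{k\ge0} e^{-\omega_k^2t}\hat f_k\phi_k$ and
$$Q_tf=\sum_{k\ge1}\omega_ke^{-\omega_k^2t}\Big(\int f\phi_k\Big)\psi_k,\qquad
Q_t^\top f=\sum_{k\ge1}\omega_ke^{-\omega_k^2t}\Big(\int f\psi_k\Big)\phi_k .$$
These series define the three operators for all $t$ in the sector
$$\Sigma=\{t\in\mathbb C:\ \operatorname{Re}t>|t|/2\}.$$
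For such $t$, the operator $P_t$ increases neither $\|f\|_2$ nor $\|f_x\|_2$.

**Lemma 1.** *Let $\rho(s)=\min(s^{-9/10},s^{-2})$, which is integrable on $(0,\infty)$. If $t\in\Sigma$ and $R_t$ is $Q_t$ or $Q_t^\top$, then*
$$\|R_tf\|_2\le C\rho(|t|)\,\|f\|_1, \tag{6}$$
$$\|R_tf\|_\infty\le C\rho(|t|)\,\|f\|_1^{1/2}\|f\|_2^{1/2}. \tag{7}$$
*As an operator from $L^1$ to $L^2$, $R_t$ is holomorphic in $t$.*

*Proof.* On each edge $\phi_k''=-\omega_k^2\phi_k$, so $\phi_k^2+\psi_k^2$ is constant there. Its integral over $\Gamma$ is $2$. Hence $|\phi_k|,|\psi_k|\le C$.

Dropping continuity at the vertices enlarges the form domain and gives the Neumann Laplacian on $m$ disjoint intervals, where $m$ is the number of edges. By min–max, $\omega_k\ge\pi\lfloor k/m\rfloor/\max_e\ell_e$. Since $\omega_1>0$, it follows that $\omega_k\ge k/C$.

Put $\mu_k=\omega_ke^{-\omega_k^2t}$. For $p=9/10$ and for $p=2$ we have $|\mu_k|\le C|t|^{-p}\omega_k^{1-2p}$. Therefore
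$$|\mu_k|\le C\rho(|t|)\,k^{-4/5},\qquad\text{and so}\qquad \|\mu\|_{\ell^2}\le\|\mu\|_{\ell^{4/3}}\le C\rho(|t|).$$
Let $a_k$ be $\int f\phi_k$ or $\int f\psi_k$, according to the choice of $R_t$. Then $\|a\|_{\ell^\infty}\le C\|f\|_1$, and $\|a\|_{\ell^2}\le\|f\|_2$ by Bessel's inequality. Both estimates now follow from
$$\|R_tf\|_2\le\|\mu\|_{\ell^2}\|a\|_{\ell^\infty},$$
$$\|R_tf\|_\infty\le C\|\mu\|_{\ell^{4/3}}\|a\|_{\ell^4}\le C\|\mu\|_{\ell^{4/3}}\|a\|_{\ell^\infty}^{1/2}\|a\|_{\ell^2}^{1/2}.$$
The first of these bounds, applied to the tails of the series, gives locally uniform convergence in operator norm. This proves holomorphy. ∎

**Lemma 2.** *Let $t>0$ and let $f$ be real.*

(i) *If $a\le f\le b$ for constants $a,b$, then $a\le P_tf\le b$.*

(ii) *If $f\in W^{1,\infty}$, then $\|(P_tf)_x\|_\infty\le C\|f_x\|_\infty$.*

*Proof.* Put $w(t)=P_tf$. Its series shows that, for $t>0$, $w$ is smooth on each closed edge and $w(t)\in D$. As $t\downarrow0$, $w(t)\to f$ in $L^2$, and in $H^1$ if $f\in H^1$.

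We use the following maximum principle. Let $z$ be a smooth solution of $z_t=z_{xx}$ for $t>0$, either on $\Gamma$ with $z(t)\in D$, or on an interval with $z\le0$ at both ends. Then
$$\frac d{dt}\int z_+^2=-2\int|(z_+)_x|^2\le0 .$$
So $z\le0$ whenever $z(t)$ has a nonpositive $L^2$ limit as $t\downarrow 0$. Taking $z=w-b$ and $z=a-w$ proves (i).

For (ii), let $\ell=\min_e\ell_e$ and
$$\Lambda=2\|f_x\|_\infty+(\max f-\min f)/\ell\le C\|f_x\|_\infty .$$
Fix a vertex, and parametrize the edges at it by the distance $x$ from it. For two such edges $e,e'$, consider
$$z=w_e-w_{e'}-\Lambda x\qquad\text{on }[0,\ell].$$
This function vanishes at $x=0$. It is nonpositive at $t=0$, and also at $x=\ell$ by (i). Hence $z\le0$, and so $z_x(t,0)\le0$.

Thus any two of the numbers $\partial_xw_e(t,0)$ differ by at most $\Lambda$. Their weighted mean is zero by the Kirchhoff condition, so each has modulus at most $\Lambda$. We have shown that $|w_x|\le\Lambda$ at both ends of every edge. The maximum principle for $z=\pm w_x-\Lambda$ on each edge now gives (ii). ∎

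## 4. Proof of the theorem

Differentiating (4) in $x$, which (6) justifies, gives
$$c_x(t)=e^{-\alpha t/\varepsilon}(P_{t/\varepsilon}c^0)_x+\int_0^{t/\varepsilon}e^{-\alpha\tau}Q_\tau u(t-\varepsilon\tau)\,d\tau. \tag{8}$$
Coefficient by coefficient, (3) and (4) are the solution formulas for
$$\frac{d\hat u_k}{dt}+\omega_k^2\hat u_k=\int uc_x\phi_k',\qquad
\varepsilon\frac{d\hat c_k}{dt}+(\omega_k^2+\alpha)\hat c_k=\hat u_k. \tag{9}$$
This system is autonomous, so integral solutions can be restarted and concatenated.

### Step 1. A local solution, smooth in time

This step uses only $u^0\in L^2$ and $c^0\in H^1$. Fix $r>2\|u^0\|_2+\|c^0_x\|_2$. Let $X$ be the Banach space of bounded holomorphic maps from $\{t\in\Sigma:|t|<T\}$ to complex $L^2$, with the supremum norm.

For $u\in X$, define $c$ by (4), and let $\Phi u$ be the right side of (3). The integrals are taken along line segments. If $\varepsilon=0$, those in (4) and (8) remain over $(0,\infty)$, so that $c=(A+\alpha)^{-1}u$.

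Substitute $\tau=\sigma t$ in (3) and, if $\varepsilon>0$, $\tau=\sigma t/\varepsilon$ in (4) and (8). We obtain integrals over $0<\sigma<1$ of holomorphic functions of $t$. By (6), the integrands are dominated, locally in $t$, by a multiple of $\sigma^{-9/10}$. So $c$ is holomorphic with values in $H^1$, and $\Phi u$ is holomorphic with values in $L^2$.

Let $\|u\|_X,\|\tilde u\|_X\le r$. By (6), (8) and $\|f\|_1\le C\|f\|_2$,
$$\|c_x\|_X\le Cr,\qquad\|c_x-\tilde c_x\|_X\le C\|u-\tilde u\|_X .$$
Using (6) again, with $\|fg\|_1\le\|f\|_2\|g\|_2$, we get
$$\|\Phi u\|_X\le\frac r2+CT^{1/10}r^2,\qquad
\|\Phi u-\Phi\tilde u\|_X\le CT^{1/10}r\,\|u-\tilde u\|_X .$$
Choose $T=T(r)$ with $CT^{1/10}r\le1/2$. Then $\Phi$ is a contraction of the closed ball of radius $r$. Its fixed point is real for real $t$, because the iterates $\Phi^n0$ are. The same bounds show that $(u,c)$ is continuous at $t=0$ in $L^2\times H^1$.

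The contraction estimate also holds for bounded measurable functions of real time. Taking $r$ larger than the bounds of two integral solutions shows that they agree for a short time. By restarting, they agree as long as both exist.

So there is a unique maximal solution, on an interval $[0,T^*)$. The time $T(r)$ depends only on $r$ and $\Gamma$. Restarting therefore gives two conclusions:

* $(u,c)$ is $C^\infty$ from $(0,T^*)$ to $L^2\times H^1$;
* $T^*=\infty$ if $\|u(t)\|_2+\|c_x(t)\|_2$ is bounded on $[0,T^*)$.

### Step 2. The solution is classical

Say that a function is *smooth in $Y$* if it is $C^\infty$ from $(0,T^*)$ to $Y$.

The second equation of (9) says that $c(t)\in D$ and $Ac=u-\alpha c-\varepsilon c_t$. So $c$ is smooth in $D$. Hence $c_x$ is smooth in $L^\infty$, and $uc_x$ is smooth in $L^2$.

The first equation of (9) gives
$$\omega_k\hat u_k=\int uc_x\psi_k-\frac1{\omega_k}\int u_t\phi_k\qquad(k\ge1).$$
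By Bessel's inequality the right side is smooth in $\ell^2$. So $u$ is smooth in $H^1$, and $(uc_x)_x$ is smooth in $L^2$.

By (2), the first equation of (9) now says that $u(t)\in D$ and $Au=-u_t-(uc_x)_x$. So $u$ is smooth in $D$, and (1) holds for all $t\in(0,T^*)$.

Finally, suppose that $u$ and $c$ are smooth in $H^j(0,\ell_e)$ for some $j\ge2$. The equations $c_{xx}=\varepsilon c_t+\alpha c-u$ and $u_{xx}=u_t+(uc_x)_x$ show in turn that $c$ is smooth in $H^{j+2}(0,\ell_e)$ and that $u$ is smooth in $H^{j+1}(0,\ell_e)$. Induction proves (a) on $[0,T^*)$.

### Step 3. Mass and positivity

The case $k=0$ of (9) is conservation of mass.

For $\delta>0$ let $\beta(s)=\sqrt{s^2+\delta^2}$. Then $\beta''\ge0$ and $s^2\beta''(s)\le\delta$. By (1) and (2),
$$\frac d{dt}\int\beta(u)=\int\beta''(u)\,(uc_xu_x-u_x^2)\le\frac14\int\beta''(u)\,u^2c_x^2\le\frac\delta4\|c_x\|_2^2 .$$
Integrating in time and letting $\delta\to0$ gives
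$$\|u(t)\|_1\le M:=\|u^0\|_1. \tag{10}$$
If $u^0\ge0$, then $\int|u(t)|\le\int u^0=\int u(t)$, so $u(t)\ge0$. If also $c^0\ge0$, then $c\ge0$ by (4) and Lemma 2(i). This proves (b) on $[0,T^*)$.

### Step 4. The global bound

Fix $T<T^*$. With suprema over $[0,T]$, put
$$U=\sup\|u\|_\infty,\qquad W=\sup\|c_x\|_\infty,\qquad N=\sup\,(M\|u\|_2)^{1/2}<\infty .$$
Apply (7) and (10) to the integrals in (8) and (3), and Lemma 2 to the initial data. Since $\rho$ is integrable on $(0,\infty)$, this gives
$$W\le C\big(\|c^0_x\|_\infty+N\big),\qquad U\le\|u^0\|_\infty+CWN .$$
In particular $W$ and $U$ are finite. From $\|u\|_2^2\le MU$ we get $N^2\le M^{3/2}U^{1/2}$. Hence
$$U+W^2\le\|u^0\|_\infty+C\|c^0_x\|_\infty^2+CM^{3/2}U^{1/2}.$$
The last term is at most $U/2+CM^3$. This proves (5) on $[0,T^*)$, and so $T^*=\infty$ by Step 1.

The bound for $\|c(t)\|_\infty$ follows from (4) and Lemma 2(i). If $\varepsilon=0$, it gives $|c_{xx}|=|\alpha c-u|\le2K$. The theorem is proved. ∎

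**Remark.** The proof also supplies two steps that are incomplete in the arXiv version of [CC]. First, the continuation argument there for $\varepsilon>0$ gives no a priori estimate; Steps 3 and 4 provide one. Second, the bound for $(P_tc^0)_x$ is derived there from the identity $\partial_yH=-\partial_xH$. This identity fails already on a single edge, where $\partial_xH(t,0,y)=0$ but $H(t,0,y)$ is not constant in $y$. Lemma 2(ii) proves the required bound.

## References

[BaK] F. Baudoin, D. J. Kelleher, *Differential forms on Dirichlet spaces and Bakry–Émery estimates on metric graphs*, arXiv:1604.02520.

[BBTW] N. Bellomo, A. Bellouquid, Y. Tao, M. Winkler, *Toward a mathematical theory of Keller–Segel models of pattern formation in biological tissues*, Math. Models Methods Appl. Sci. 25 (2015), 1663–1763.

[BK] G. Berkolaiko, P. Kuchment, *Introduction to Quantum Graphs*, American Mathematical Society, 2013.

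[CC] F. Camilli, L. Corrias, *Parabolic models for chemotaxis on weighted networks*, J. Math. Pures Appl. 108 (2017), 459–480; arXiv:1511.07279.

[ES] H. Egger, L. Schöbel-Kröhn, *Chemotaxis on networks: analysis and numerical approximation*, ESAIM Math. Model. Numer. Anal. 54 (2020), 1339–1372; arXiv:1805.00925.

[FT] C. Foias, R. Temam, *Some analytic and geometric properties of the solutions of the evolution Navier–Stokes equations*, J. Math. Pures Appl. 58 (1979), 339–368.

[HP] T. Hillen, A. Potapov, *The one-dimensional chemotaxis model: global existence and asymptotic profile*, Math. Methods Appl. Sci. 27 (2004), 1783–1801.

[K] T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.

[OY] K. Osaki, A. Yagi, *Finite dimensional attractor for one-dimensional Keller–Segel equations*, Funkcial. Ekvac. 44 (2001), 441–469.

[R] J.-P. Roth, *Le spectre du laplacien sur un graphe*, in Théorie du potentiel, Lecture Notes in Math. 1096, Springer, 1984, 521–539.

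[SSS] H. Shemtaga, W. Shen, S. Sukhtaiev, *Well-posedness of Keller–Segel systems on compact metric graphs*, arXiv:2403.19747.
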